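\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\aut}[1]{\operatorname{aut}_1(#1)}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\apl}{A_{PL}}

\title{Faithfulness of Cartan calculi on free loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational homotopy groups of the monoid of self-homotopy equivalences of a simply-connected space act on its loop cohomology by a contraction and a Lie derivative. Kuribayashi, Naito, Wakatsuki and Yamaguchi proved that the contraction is injective for closed manifolds in degrees at least two. We extend this theorem to all positive degrees and to compact manifolds with boundary, using relative loop cohomology. We show that the absolute version fails in every degree, even for formal finite complexes. We prove that the Lie derivative is faithful for formal and for coformal closed manifolds. For general closed manifolds, we answer the question of those authors in the negative: faithfulness fails in every degree, even for rationally elliptic manifolds with positive weights.
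\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{KNWY22}, Kuribayashi, Naito, Wakatsuki and Yamaguchi construct a Cartan calculus on the cohomology of the free loop space $LX$ of a simply-connected space $X$. Let $\aut X$ be the identity component of the monoid of self-homotopy equivalences of $X$. An element $\theta\in\pi_n(\aut X)\otimes\Q$ gives a \emph{Lie derivative} $L_\theta$ and, for $n\geq 2$, a \emph{contraction} $e_\theta$. They are derivations of $H^*(LX;\Q)$, and
\[
L_\theta=[\Delta,\pm e_\theta],
\]
where $\Delta$ is the Batalin--Vilkovisky (BV) operator. The result \cite[Theorem 1.1]{KNWY22} identifies these operators with algebraic ones through Sullivan's isomorphism $\Phi$, and \cite[Theorem 1.3]{KNWY22} asserts that $e$ is injective if $X$ is a closed manifold. For closed manifolds and $n\geq2$, Naito \cite{Nai24} has since shown that the duals of $e_\theta$ and $L_\theta$ are, up to sign, the loop product and the loop bracket with the class assigned to $\theta$ by the map $\Gamma_1$ of F\'elix and Thomas \cite{FT04}.

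Two questions are left open in \cite{KNWY22}. The injectivity of $e$ is expected there to extend beyond closed manifolds \cite[Section 3.5]{KNWY22}. Moreover, \cite[Problem 5.7]{KNWY22} asks whether $L$ is faithful for every closed manifold; by the formula above, this is stronger than the injectivity of $e$. We treat both questions in all degrees $n\geq1$.

In order to state the results, we write $L_ZX$ for the space of loops in $X$ whose base point lies in a subspace $Z$. Let $\wedge V$ be the minimal model of $X$ and $\LL$ the associated model of $LX$; see Section \ref{sect:prelim}. Cohomology has rational coefficients, and manifolds are smooth.

\begin{thm}\label{thm:e}
Let $n\geq1$.
\begin{enumerate}
\item Let $X$ be a simply-connected finite complex and $Z$ a subcomplex. The geometric contraction defined in Section \ref{sect:geom} fits into a diagram
\[
\xymatrix@C25pt@R20pt{
H^{-n}(\Der(\wedge V))\ar[r]^-{e}&\End^{1-n}\big(H(\LL\otimes_{\wedge V}\apl(X,Z))\big)\\
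\pi_n(\aut X)\otimes\Q\ar[u]^-{\Phi}_-{\cong}\ar[r]^-{e}&\End^{1-n}\big(H^*(LX,L_ZX)\big)\ar[u]_-{\cong}
}
\]
which commutes up to a sign depending only on $n$.
\item For every simply-connected compact manifold $N$, the contraction
\[
e\colon\pi_n(\aut N)\otimes\Q\longrightarrow\End\big(H^*(LN,L_{\partial N}N)\big)
\]
is injective.
\item There is a formal simply-connected finite complex $X$ for which the contraction $e\colon\pi_n(\aut X)\otimes\Q\to\Der(H^*(LX))$ is not injective.
\end{enumerate}
\end{thm}

For $n\geq2$ and $Z=\partial N=\emptyset$, assertions (1) and (2) are results of \cite{KNWY22}. Every simply-connected finite complex has the homotopy type of a compact manifold, so (2) applies to all such homotopy types. By (3), the relative cohomology in (2) cannot be replaced with the absolute one. For $n=3$, we may take in (3) the formal space with cohomology
\[
\wedge(t_1,t_2)\otimes\Q[x,y]\big/(x^2-t_1t_2y,\ xy,\ y^2),\qquad |t_i|=3,\ |x|=8,\ |y|=10.
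\]

Our second theorem concerns the Lie derivative. Its assertion (3) is the negative answer to \cite[Problem 5.7]{KNWY22}.

\begin{thm}\label{thm:L}
Let $n\geq1$. For a simply-connected closed manifold $M$, consider
\[
L\colon\pi_n(\aut M)\otimes\Q\longrightarrow\Der(H^*(LM)).
\]
\begin{enumerate}
\item The kernel of $L$ is central in the Lie algebra $\pi_*(\aut M)\otimes\Q$.
\item The map $L$ is injective if $M$ is formal or coformal. It is also injective if $M$ is rationally elliptic, its minimal model $\wedge V$ is pure, and $n\geq\dim V^{\rm odd}-\dim V^{\rm even}$.
\item There is a simply-connected closed manifold $M$, which is rationally elliptic and admits positive weights, such that $L$ is not injective.
\end{enumerate}
\end{thm}

\begin{rem}
Formal spaces admit positive weights, and spaces with positive weights are BV exact \cite[Assertion 1.2]{KNWY21}. For closed manifolds, Theorem \ref{thm:L} shows that the first of these three conditions implies faithfulness and the other two do not. Assertion (2) covers all simply-connected compact K\"ahler manifolds, and all simply-connected compact homogeneous spaces $G/H$ with $\operatorname{rank}G-\operatorname{rank}H\leq1$. By \cite[Theorem 1.1]{Nai24}, assertion (3) for $n\geq2$ yields nonzero classes in the image of $\Gamma_1$ which are central for the loop bracket.
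\end{rem}

We comment on the proofs. The positive results combine the duality argument of \cite[Section 3.5]{KNWY22} with the Euler derivation of a weight grading, which is used in \cite{Vig94,KNWY21} to study the BV operator. For weights on Lie algebras of derivations, see also \cite{CS23}.

The counterexamples come from one construction. We twist a product of a base and a fiber by a derivation $t\delta$, where $t$ is a cocycle of the base with $t^2=0$ and $\delta$ is a derivation of the fiber. For a second derivation $\rho$ of the fiber, the class of $t\rho$ can be nonzero even though the operator defined by $\rho$ is a commutator with $L_\delta$ on the loop cohomology of the fiber. For Theorem \ref{thm:e}(3), the fiber is a wedge of two spheres. The commutator then comes from a parity property of truncated polynomial algebras, which is also visible in the example in \cite[Appendix B]{KNWY22}. For Theorem \ref{thm:L}(3), the fiber is a complex projective space and $t$ is annihilated by the BV operator. We obtain such a class from an algebra of Arkowitz and Lupton \cite{AL00}; compare the space in \cite[Appendix A]{KNWY21} which is not BV exact.

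Section \ref{sect:prelim} fixes notation. In Section \ref{sect:alg}, we prove the algebraic faithfulness results and a criterion for the vanishing of an operator. Section \ref{sect:geom} defines the geometric contraction and proves Theorem \ref{thm:e}(1) and (2). The counterexamples are constructed in Section \ref{sect:ex}. In Appendix \ref{app}, we endow the manifolds obtained there with positive weights.

\section{Preliminaries}\label{sect:prelim}

We work over $\Q$, with cohomological degrees and graded commutators. Our reference for rational homotopy theory is \cite{FHT01}. All minimal Sullivan algebras $A=(\wedge V,d)$ are of finite type and satisfy $V=V^{\geq2}$. The derivations of $A$ form a differential graded Lie algebra $\Der(A)$ with differential $[d,-]$.

Put $\LL=\LL(A)=\wedge V\otimes\wedge\overline V$, where $|\bar v|=|v|-1$, and $\LL_{(k)}=\wedge V\otimes\wedge^k\overline V$. Let $s$ be the derivation with $sv=\bar v$ and $s\bar v=0$. For $\xi\in\Der(A)$, the derivations $L_\xi$ and $e_\xi$ of $\LL$ are given by
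\[
L_\xi v=\xi v,\quad L_\xi\bar v=(-1)^{|\xi|}s\xi v,\quad e_\xi v=0,\quad e_\xi\bar v=(-1)^{|\xi|}\xi v.
\]
The differential of $\LL$ is $D=L_d$. By \cite[Proposition 3.6]{KNWY22}, we have $[s,L_\xi]=0$ and
\begin{equation}\label{eq:cartan}
L_\xi=[s,e_\xi],\qquad [D,e_\xi]=-e_{[d,\xi]},\qquad [e_\xi,L_{\xi'}]=e_{[\xi,\xi']}.
\end{equation}
For $a\in A$, it follows from the definition and the first formula that
\begin{equation}\label{eq:linear}
e_{a\xi}=(-1)^{|a|}a\,e_\xi,\qquad L_{a\xi}=aL_\xi+(-1)^{|a|}(sa)\,e_\xi.
\end{equation}

Suppose that $A$ is the minimal model of a simply-connected finite complex $X$. Then $\LL$ is a model of $LX$ \cite{VPS76}, on which $s$ represents $\Delta$. Sullivan's isomorphism of Lie algebras
\[
\Phi\colon\pi_n(\aut X)\otimes\Q\xrightarrow{\ \cong\ }H^{-n}(\Der(A)),\qquad n\geq1,
\]
sends the class of a map $S^n\times X\to X$ with representative $v\mapsto v+\iota_n\,\theta(v)$ to $[\theta]$; see \cite{Sul77,FLS10}. Here $\iota_n$ generates $H^n(S^n)$. For all $n\geq1$, the geometric Lie derivative corresponds under $\Phi$ to the algebraic one \cite[Remark 1.2 and Proposition 4.3]{KNWY22}.

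A \emph{weight grading} on $A$ is a second grading of $V$ such that $d$ preserves total weight. Its \emph{Euler derivation} $E$ multiplies each homogeneous element by its weight; it is a cocycle of degree $0$ in $\Der(A)$. We say that $A$ \emph{admits positive weights} if it has a weight grading in which all weights of $V$ are positive.

The algebra $A$ is \emph{elliptic} if $V$ and $H(A)$ are finite dimensional. In this case $H(A)$ satisfies Poincar\'e duality in dimension $\sum|y|-\sum(|x|-1)$, where $y$ and $x$ run over the odd and the even generators \cite{Hal77}. We also use the following realization theorem \cite[Theorem 13.2]{Sul77}, \cite{Bar76}: if $H(A)$ satisfies Poincar\'e duality in a dimension which is at least $5$ and not divisible by $4$, then $A$ is the minimal model of a simply-connected closed manifold.

\section{Faithfulness of the algebraic calculus}\label{sect:alg}

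\subsection{Duality for the contraction}
The following lemma is the argument of \cite[Theorem 3.10]{KNWY22} with coefficients in a module. We write $(-)^\vee$ for the graded dual.

\begin{lem}\label{lem:dual}
Let $J$ be a differential graded $A$-module and $\int\colon J\to\Q$ a chain map of degree $-m$. Suppose that $(a,b)\mapsto\int ab$ induces an isomorphism $H(A)\to H(J)^\vee$. Then, for every integer $k$, the pairing $(\xi,\alpha)\mapsto\int(e_\xi\otimes1)\alpha$ induces an isomorphism
\[
H^k(\Der(A))\cong H^{m-k-1}(\LL_{(1)}\otimes_AJ)^\vee .
\]
\end{lem}

\begin{proof}
By \eqref{eq:cartan}, the map $\xi\mapsto e_\xi|_{\LL_{(1)}}$ is an isomorphism of complexes $\Der(A)\to\Hom_A(\LL_{(1)},A)$ of degree $1$. The map $A\to J^\vee$ defined by $\int$ is a quasi-isomorphism of $A$-modules, and $\LL_{(1)}$ is semifree. Hence
\[
\Hom_A(\LL_{(1)},A)\longrightarrow\Hom_A(\LL_{(1)},J^\vee)=(\LL_{(1)}\otimes_AJ)^\vee
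\]
is a quasi-isomorphism. Up to sign, the composite is the stated pairing.
\end{proof}

\subsection{The kernel of the Lie derivative}

\begin{proof}[Proof of Theorem \ref{thm:L}(1) and (2)]
Let $A=\wedge V$ be the minimal model of $M$. Suppose that $\theta\in H^{-n}(\Der(A))$ satisfies $L_\theta=0$ on $H(\LL)$. For every $\xi\in H^*(\Der(A))$, of any degree, \eqref{eq:cartan} gives $e_{[\xi,\theta]}=0$ on $H(\LL)$. Lemma \ref{lem:dual} with $J=A$ yields $[\xi,\theta]=0$. This proves (1). It also shows that $[E,\theta]=0$ for the Euler derivation $E$ of any weight grading.

Suppose that $M$ is formal. We take for $A$ the bigraded model $\varphi\colon\wedge(\bigoplus_{k\geq0}V_k)\to H=H^*(M)$ of \cite{HS79}, and give $v\in V_k$ the weight $|v|+k$. Then $\varphi$ preserves weights if $H^i$ has weight $i$. The map $\varphi_*\colon\Der(A)\to\Der(A,H)$ is a quasi-isomorphism \cite[Corollary 4.6]{KNWY22}. It carries $\ad E$ to the chain map $\xi\mapsto E_H\xi-\xi E$, where $E_H$ is the Euler derivation of $H$. For $|\xi|=-l$ and $v\in V_k$, we have
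\[
(E_H\xi-\xi E)(v)=-(l+k)\,\xi(v).
\]
This chain map is thus bijective in all negative degrees. Therefore $\ad E$ is injective on $H^{-n}(\Der(A))$, and $\theta=0$.

Suppose that $M$ is coformal, so that we may take $d$ to be quadratic. Give $v$ the weight $|v|-1$. If $|\xi|=-l<0$ and $0\neq\xi(v)\in\wedge^kV$, then $[E,\xi](v)=(1-l-k)\xi(v)$. The coefficient vanishes only if $l=1$ and $k=0$, which would force $|v|=1$. Again $\ad E$ is bijective in negative degrees, and $\theta=0$.

Finally, let $A$ be pure and elliptic, so that $dV^{\rm even}=0$ and $dV^{\rm odd}\subset\wedge V^{\rm even}$. We call the word length in $V^{\rm odd}$ the lower degree. The cohomology vanishes in lower degrees greater than $c=\dim V^{\rm odd}-\dim V^{\rm even}$; see \cite{Hal77}. The sum of the degree and the lower degree is a weight grading. Since $[E,\theta]=0$, we may represent $\theta$ by a cocycle of weight zero, which raises the lower degree by $n$. For $x\in V^{\rm even}$, we have $[\theta x]=L_\theta[x]=0$. After subtracting a boundary of weight zero, we may thus assume that $\theta$ vanishes on $V^{\rm even}$. For $y$ in a basis of $V^{\rm odd}$, the element $\theta y$ is then a cocycle of lower degree $n+1>c$, so $\theta y=db_y$ for some $b_y$. The derivation $\xi$ with $\xi V^{\rm even}=0$ and $\xi y=b_y$ satisfies $[d,\xi]=\theta$.
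\end{proof}

\subsection{A vanishing criterion}
Let $R$ be a commutative differential graded algebra (CDGA), and let $c_1,\dots,c_k\in R$ be cocycles with $c_ic_j=0$ for all $i$ and $j$. Let $K$ be a complex and $P_i\colon K\to K$ chain maps of degree $1-|c_i|$. We equip $R\otimes K$ with the differential
\[
D=d_R+d_K+\sum_ic_iP_i,
\]
where tensor signs are omitted from the notation for operators.

\begin{lem}\label{lem:twist}
Let $T\colon K\to K$ be a chain map. Suppose that a homogeneous linear map $h\colon H(K)\to H(K)$ satisfies $[P_1,h]=T$ and $[P_i,h]=0$ for $i\geq2$ on $H(K)$. Then there are $\tilde h,g_i\in\End(K)$ such that
\[
c_1T=\Big[D,\ \tilde h+\sum_ic_ig_i\Big].
\]
If $K$ has a weight grading for which $P_i$, $T$ and $h$ are homogeneous, then $\tilde h$ and $g_i$ can be chosen homogeneous.
\end{lem}

\begin{proof}
Put $T_1=T$ and $T_i=0$ for $i\geq2$. Since we work over a field, $H(\End K)=\End H(K)$. We may therefore choose a chain map $\tilde h$ inducing $h$, and maps $g_i$ with
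\[
(-1)^{|c_i|}[d_K,g_i]=T_i-[P_i,\tilde h].
\]
These choices can be made weight by weight. We have $[D,\tilde h]=\sum c_i[P_i,\tilde h]$. As $c_jc_i=0$, we also have $[D,c_ig_i]=(-1)^{|c_i|}c_i[d_K,g_i]$. Adding these equalities gives the result.
\end{proof}

\section{Geometric counterparts of the contraction}\label{sect:geom}

Let $(X,Z)$ be as in Theorem \ref{thm:e}(1). We represent an element of $\pi_n(\aut X)$ by a map $f\colon S^n\times X\to X$ with $f(*,-)=\mathrm{id}$. Let $q\colon S^1\times S^{n-1}\to S^n$ be the projection onto the smash product, and define
\[
\tau_f\colon S^{n-1}\times LX\to LX,\qquad \tau_f(y,\gamma)(z)=f(q(z,y),\gamma(z)).
\]
This map does not move the base points of loops, so it is a map of pairs with respect to $L_ZX$.

For $n\geq2$, we define the contraction $e_f$ on $H^*(LX,L_ZX)$ to be $\tau_f^*$ followed by integration over $S^{n-1}$. For $Z=\emptyset$, this is up to sign the operator of \cite{KNWY22}, in the form given in \cite[Section 4]{Nai24}. For $n=1$, let $\tau$ be the restriction of $\tau_f$ to the non-base point of $S^0$. We put
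\[
e_f=\log\tau^*=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(\tau^*-1)^k .
\]
The proof below shows that this sum is finite on each class and that $e_f$ is additive in $[f]$.

\begin{proof}[Proof of Theorem \ref{thm:e}(1)]
Fix a minimal model $\mu\colon\wedge V\to\apl(X)$. Using simplicial models of spheres, we regard $H^*(S^k)$ as a subalgebra of $\apl(S^k)$, with $\iota_k$ vanishing at the base point. Here $\iota_0$ is the indicator function of the non-base point. Put $\sigma=\iota_1$.

Let $g\colon S^1\times Y\to X$ be a map, and $g_0$ its restriction to $*\times Y$. The map $\wedge(\sigma)\otimes\apl(Y)\to\apl(S^1\times Y)$ is a quasi-isomorphism of algebras which surject onto $\apl(Y)$. Hence $g$ has a representative
\[
v\longmapsto g_0^*\mu(v)+\sigma\,\psi(v),
\]
which is unique up to homotopy over $\apl(Y)$. Setting $\bar v\mapsto\psi(v)$ identifies such morphisms with the CDGA morphisms $\LL\to\apl(Y)$ extending $g_0^*\mu$. It also identifies their homotopies with homotopies relative to $\wedge V$. The construction is natural in $Y$.

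For the evaluation map $S^1\times LX\to X$, we obtain the quasi-isomorphism $\LL\to\apl(LX)$ of \cite{VPS76}. By the Eilenberg--Moore theorem for the pullback $L_ZX\to Z$ and the five lemma, it induces a quasi-isomorphism
\[
\LL\otimes_{\wedge V}\apl(X,Z)\longrightarrow\apl(LX,L_ZX).
\]
This defines the right vertical map in the diagram.

Now take $Y=S^{n-1}\times LX$, and let $g(z,y,\gamma)=f(q(z,y),\gamma(z))$ be the adjoint of $\tau_f$. Relative to $*\times X$, the map $f$ is represented by $v\mapsto v+\iota_n\theta(v)$, where $[\theta]=\Phi[f]$. Relative to $*\times S^{n-1}$, the map $q$ is represented by $\iota_n\mapsto\pm\sigma\iota_{n-1}$. The evaluation map is represented by $a\mapsto a+\sigma\,sa$. Since $\sigma^2=0$, the composite $g$ is represented, relative to $*\times Y$, by
\[
v\longmapsto v+\sigma\big(\bar v\pm\iota_{n-1}\theta(v)\big).
\]
Therefore $\tau_f$ is represented, up to homotopy relative to $\wedge V$, by
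\[
\LL\to H^*(S^{n-1})\otimes\LL,\qquad v\mapsto v,\quad\bar v\mapsto\bar v\pm\iota_{n-1}\theta(v),
\]
with a sign depending only on $n$. A homotopy relative to $\wedge V$ gives a $\wedge V$-linear chain homotopy, which we may tensor with $\apl(X,Z)$. So the same formula computes $\tau_f^*$ on relative cohomology.

If $n\geq2$, then $\iota_{n-1}^2=0$ and the morphism is $1\pm\iota_{n-1}e_\theta$. If $n=1$, its restriction to the non-base point is $\exp(\pm e_\theta)$, and $e_\theta$ is locally nilpotent because it lowers the word length in $\overline V$. In both cases $e_f=\pm e_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}(2)]
The manifold $N$ is orientable. By Lefschetz duality, the module $J=\apl(N,\partial N)$ with the fundamental class satisfies the hypothesis of Lemma \ref{lem:dual}. For a nonzero $\theta\in H^{-n}(\Der(\wedge V))$, there is thus a class $\alpha\in H(\LL_{(1)}\otimes_{\wedge V}J)$ such that $e_\theta\alpha$ is nonzero in $H(J)$. The latter is a direct summand of $H(\LL\otimes_{\wedge V}J)$, so the result follows from (1).
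\end{proof}

\section{Examples}\label{sect:ex}

\subsection{Formal complexes with a non-injective contraction}
Fix an odd integer $k\geq7$. Let $\mathfrak l$ be the free graded Lie algebra on generators $a$ and $b$ of homological degrees $k$ and $2k-5$. Its enveloping algebra is the tensor algebra $U=T(a,b)$. Since $a$ and $b$ are odd, $a^2$ and $b^2$ lie in $\mathfrak l$. We define odd derivations of $\mathfrak l$ by
\[
\delta a=0,\quad\delta b=a^2,\qquad\rho a=0,\quad\rho b=b^2 .
\]
Evaluating on generators, we see that
\begin{equation}\label{eq:deltarho}
\delta^2=0,\qquad[\delta,\rho]=\ad(a^2).
\end{equation}

\begin{lem}\label{lem:parity}
The homology of $(U^+/[U,U],\delta)$ is concentrated in odd degrees.
\end{lem}

\begin{proof}
This complex is dual to Connes' complex of the augmentation ideal of the ungraded algebra $\Q[x]/(x^3)$. Words of length $i+1$ correspond to the reduced cyclic homology $\overline{HC}_i$. The reduced Hochschild homology of $\Q[x]/(x^3)$ has dimension $2$ in every degree $i\geq0$. The periodicity operator vanishes on $\overline{HC}_*$, because the algebra admits a positive grading; see \cite[Sections 4.1 and 5.4]{Lod98} for these facts. Connes' exact sequence gives $\dim\overline{HC}_{i-1}+\dim\overline{HC}_i=2$ for all $i\geq0$, where $\overline{HC}_{-1}=0$. Hence $\overline{HC}_i=0$ for odd $i$. The degree of a word has the same parity as its length, so the result follows.
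\end{proof}

The Chevalley--Eilenberg algebra $(\wedge W,d_W)$ of $\mathfrak l$ is the minimal model of $S^{k+1}\vee S^{2k-4}$. We write $W=\bigoplus_{l\geq1}W_l$, where $W_l$ is dual to the brackets of length $l$. The derivations $\delta$ and $\rho$ induce cocycles in $\Der(\wedge W)$ of degrees $-5$ and $5-2k$, which we denote by the same letters. They map $W_l$ to $W_{l-1}$. There are bases $x,y$ of $W_1$ and $w_1,w_2,w_3$ of $W_2$ with
\[
d_Ww_1=x^2,\quad d_Ww_2=xy,\quad d_Ww_3=y^2,\qquad\delta w_1=\lambda y,\quad\rho w_3=\lambda'y,
\]
where $\lambda,\lambda'\neq0$. Moreover, $\delta$ and $\rho$ vanish on the other elements of these bases.

Let $|t_1|=|t_2|=3$ and $t=t_1t_2$. Since $t^2=0$, we have a minimal Sullivan algebra and a cocycle
\[
A=\big(\wedge(t_1,t_2)\otimes\wedge W,\ d=d_W+t\delta\big),\qquad\theta=t\rho\in\Der^{11-2k}(A).
\]

\begin{prop}\label{prop:wedge}
The algebra $A$ is formal, and $\dim H(A)=12$. The class $[\theta]$ is nonzero, but $e_\theta$ is null-homotopic on $\LL(A)$.
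\end{prop}

\begin{proof}
The algebra $H=\wedge(t_1,t_2)\otimes\Q[x,y]/(x^2+\lambda ty,\,xy,\,y^2)$ is free over $\wedge(t_1,t_2)$ on $1,x,y$. Sending $W_l$ to zero for $l\geq2$ defines a CDGA morphism $\varphi\colon A\to H$. Modulo $(t_1,t_2)$, it is the quasi-isomorphism $\wedge W\to H^*(S^{k+1}\vee S^{2k-4})$. Hence $\varphi$ is a quasi-isomorphism.

If $\theta$ were a boundary, we would have $\varphi\theta=-\xi d$ for a $\varphi$-derivation $\xi\colon A\to H$ of degree $10-2k$. Then $\xi y\in H^6=\Q t$, say $\xi y=\kappa t$. Evaluation on $w_3$ gives $\lambda'ty=-2\kappa ty$, so $\kappa\neq0$. Evaluation on $w_2$ gives $\xi(x)y+\kappa tx=0$. This is impossible, since $tx\notin yH$. Thus $[\theta]\neq0$.

Put $R=\wedge(t_1,t_2,\bar t_1,\bar t_2)$ and $K=\LL(\wedge W)$. By \eqref{eq:linear}, we have
\[
\LL(A)=R\otimes K,\qquad D=d_K+tL_\delta+(st)\,e_\delta,\qquad e_\theta=t\,e_\rho .
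\]
As $st=\bar t_1t_2-t_1\bar t_2$, we have $t^2=t\cdot st=(st)^2=0$. By Lemma \ref{lem:twist}, it suffices to find a map $h$ on $H(K)$ with
\begin{equation}\label{eq:h}
[L_\delta,h]=e_\rho,\qquad[e_\delta,h]=0 .
\end{equation}

Graded by the word length in $W$, the complex $K$ is the Chevalley--Eilenberg complex of $\mathfrak l$ with coefficients in the dual $\wedge\overline W$ of the symmetric algebra on $\mathfrak l$. Since $\mathfrak l$ is free, its cohomology lies in word lengths $0$ and $1$. We write accordingly
\[
H(K)=\Q\oplus\HH_0\oplus\HH_1,
\]
where $\HH_0$ is the space of invariants in $\wedge^+\overline W$. The Poincar\'e--Birkhoff--Witt symmetrization identifies $\HH_0$ with $(U^+/[U,U])^\vee$, compatibly with derivations of $\mathfrak l$.

For a cocycle $\xi\in\Der(\wedge W)$ with $\xi W\subset W$, the operator $L_\xi$ preserves the word length in $W$, while $e_\xi$ raises it by one and $s$ lowers it by one. Hence \eqref{eq:cartan} gives
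\[
s\,e_\xi=L_\xi\ \text{ on }\HH_0,\qquad\pm e_\xi\,s=L_\xi\ \text{ on }\HH_1 .
\]
If $\xi$ is the Euler derivation for the bracket length, then $L_\xi$ is invertible on $\HH_0$ and $\HH_1$. It follows that $s\colon\HH_1\to\HH_0$ is an isomorphism. Taking $\xi=\rho$, we get $e_\rho=s^{-1}L_\rho$ on $\HH_0$.

Inner derivations act trivially on $U/[U,U]$. By \eqref{eq:deltarho}, the operator $L_\delta$ is therefore a differential on $\HH_0$, and $L_\rho$ is a chain map of odd degree with respect to it. By Lemma \ref{lem:parity}, this chain map is zero on homology. Thus $L_\rho=L_\delta h_0-h_0L_\delta$ on $\HH_0$ for a homogeneous map $h_0$ of even degree.

Define $h=-s^{-1}h_0$ on $\HH_0$, and $h=0$ on $\Q\oplus\HH_1$. Since $s$ anticommutes with $L_\delta$, we have on $\HH_0$
\[
L_\delta h+hL_\delta=s^{-1}(L_\delta h_0-h_0L_\delta)=e_\rho .
\]
Both sides vanish on $\Q\oplus\HH_1$. Finally, $h$ and $e_\delta$ both take values in $\HH_1$ and vanish on $\HH_1$, so $[e_\delta,h]=0$. This proves \eqref{eq:h}.
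\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:e}(3)]
Since $H(A)$ is finite dimensional, $A$ is the minimal model of a formal simply-connected finite complex $X_k$. Proposition \ref{prop:wedge} and Theorem \ref{thm:e}(1) give the assertion for $n=2k-11$. For $k=7$, rescaling $t_1$ gives the algebra displayed in the introduction.

For arbitrary $n\geq1$, choose $k$ with $l=2k-11-n\geq2$. Let $\omega$ be the generator of degree $l$ in the minimal model of $S^l$. On the model of the formal complex $S^l\times X_k$, the derivation $\omega\theta$ is a cocycle of degree $-n$. It is not a boundary. Indeed, restricting a primitive to $A$ and taking the coefficient of $\omega$ would give a primitive of $\pm\theta$. By \eqref{eq:linear}, the operator $e_{\omega\theta}=\pm\omega e_\theta$ is null-homotopic.
\end{proof}

\subsection{Cocycles annihilated by the BV operator}
We call a cocycle $t$ of a minimal algebra $B$ \emph{constant} if $st=D\eta$ for some $\eta\in\LL(B)_{(1)}$. By the Leibniz rule, products of constant cocycles are constant.

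\begin{lem}\label{lem:constant}
There is an elliptic minimal algebra $B_1$, all of whose even generators are cocycles, with a constant cocycle of degree $455$ which is not exact.
\end{lem}

\begin{proof}
We start with the algebra $B_0=\wedge(x_1,x_2,y_1,y_2,y_3,z_0)$ of \cite[Example 5.2]{AL00}. Its generators have degrees $10,12,41,43,45,119$, and
\begin{gather*}
dx_1=dx_2=0,\qquad dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3,\\
dz_0=x_2(y_1x_2-x_1y_2)(y_2x_2-x_1y_3)+x_1^{12}+x_2^{10}.
\end{gather*}
It is elliptic of dimension $228$. Let $\omega$ represent its fundamental class, and put $B_1=B_0\otimes\wedge(z_1)$ with $dz_1=\omega$. This is an elliptic minimal algebra of dimension $455$.

Let $\xi$ be a derivation of $B_1$ of degree $0$ which commutes with $d$. For degree reasons,
\[
\xi x_i=\lambda_ix_i,\quad\xi y_i=\mu_iy_i,\quad\xi z_0=\nu z_0+\sum_ip_i(x_1,x_2)y_i,\quad\xi z_1=\nu'z_1+b,
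\]
where the $p_i$ have no constant term and $b\in B_0$ is decomposable. The equations $\xi dy_i=d\xi y_i$ give
\[
\mu_1=3\lambda_1+\lambda_2,\qquad\mu_2=2\lambda_1+2\lambda_2,\qquad\mu_3=\lambda_1+3\lambda_2 .
\]
Comparing the coefficients of $x_1^{12}$, $x_2^{10}$ and $x_2^3y_1y_2$ in $\xi dz_0=d\xi z_0$, we obtain
\[
\nu=12\lambda_1=10\lambda_2=5\lambda_1+6\lambda_2 .
\]
Then $\nu=\frac{61}{60}\nu$, so $\nu$, $\lambda_i$ and $\mu_i$ all vanish. Thus $\xi$ raises word length on $B_0$. It is therefore nilpotent in each degree, and it acts by zero on the line $H^{228}(B_0)$. The equation $\xi\omega=\nu'\omega+db$ now gives $\nu'=0$. So $\xi$ raises word length on $B_1$, and it acts by zero on the line $H^{455}(B_1)$.

Let $t$ represent the fundamental class of $B_1$. We have shown that $[e_\xi(st)]=[\xi t]=0$ for all $\xi\in H^0(\Der(B_1))$. By Lemma \ref{lem:dual} with $J=B_1$ and $k=0$, the class $[st]$ is zero.
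\end{proof}

\subsection{Closed manifolds with a non-faithful Lie derivative}
Let $B$ be a minimal algebra with constant cocycles $t$ and $t'$ such that
\[
|t|=2m,\qquad t^2=0,\qquad[tt']\neq0 .
\]
We allow $t'=1$. Let $1\leq j<m$ and $p=m+j$. Define
\[
A=B\otimes\wedge(x,z),\qquad|x|=2,\quad dx=0,\quad dz=f=x^p+tx^j .
\]
Let $\partial_z$ be the derivation which sends $z$ to $1$ and the other generators to $0$. Then $\theta=tt'\partial_z$ is a cocycle in $\Der(A)$ of degree $|t'|+1-2j$.

\begin{prop}\label{prop:proj}
The class $[\theta]$ is nonzero, but $L_\theta=[D,G]$ for an $\LL(B)$-linear operator $G$ on $\LL(A)$.
\end{prop}

\begin{proof}
Choose $\eta,\eta'\in\LL(B)_{(1)}$ with $D\eta=st$ and $D\eta'=s(tt')$. Put $f'=px^{p-1}+jtx^{j-1}$. We replace the generator $\bar z$ with $\zeta=\bar z+\eta x^j$. Since $D\bar z=-f'\bar x-(st)x^j$, we have
\[
D\zeta=-f'\bar x .
\]

We first show that $[\theta]\neq0$. Suppose that $\theta=[d,\xi]$, and apply $e_\theta=-[D,e_\xi]$ to $\zeta$. We obtain
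\[
\pm tt'=-d(e_\xi\zeta)\pm f'\xi(x)\quad\text{in }A.
\]
So $tt'$ is exact in the quotient CDGA $Q=A/(z,f,f')$. As $xf'-pf=-mtx^j$, we have $Q=B[x]/(f',tx^j)$. The $B$-module $B[x]/(f')$ is free on $1,x,\dots,x^{p-2}$, and $tx^{p-1}=tf'/p$ vanishes in it. Hence, as complexes,
\[
Q=\bigoplus_{0\leq i<j}B\,x^i\ \oplus\bigoplus_{j\leq i\leq p-2}(B/tB)\,x^i .
\]
Since $j\geq1$, the complex $B$ is a direct summand of $Q$. This contradicts $[tt']\neq0$.

Next we construct $G$. Put $K=\wedge(x,\bar x,z,\zeta)$. Then $\LL(A)=\LL(B)\otimes K$ and $D=d_{\LL(B)}+d_K+tP$. Here $d_K$ and $P$ are the derivations of $K$ which vanish on $x$ and $\bar x$ and satisfy
\[
d_Kz=x^p,\quad d_K\zeta=-px^{p-1}\bar x,\qquad Pz=x^j,\quad P\zeta=-jx^{j-1}\bar x .
\]
The quotient map $K\to\Q[x]/(x^p)\otimes\wedge(\bar x,\zeta)$ is a quasi-isomorphism. It follows that $H(K)$ has a basis consisting of $1,x,\dots,x^{p-1}$ and the classes
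\[
\alpha_{r,i}=x^i\bar x\zeta^{r-1},\qquad\beta_{r,i}=x^{i+1}\zeta^r+rp\,x^iz\bar x\zeta^{r-1}
\]
for $r\geq1$ and $0\leq i\leq p-2$. For $i\geq p-1$, the cocycle $\alpha_{r,i}$ is exact. The operators $P$ and $\partial_z$ annihilate $x^i$ and $\alpha_{r,i}$, and
\[
P\beta_{r,i}=rm\,\alpha_{r,i+j},\qquad\partial_z\beta_{r,i}=rp\,\alpha_{r,i}.
\]

Observe that $2j-1\leq p-2$, because $j<m$. We define a map $h$ of degree $-2j$ on $H(K)$ by
\[
h\beta_{r,i}=\frac pm\,\beta_{r,i-j}\quad(i\geq j),\qquad h\alpha_{r,i}=-\frac pm\,\alpha_{r,i-j}\quad(j\leq i<2j),
\]
and by zero on the other basis elements. If $i\geq j$, then $Ph\beta_{r,i}=rp\,\alpha_{r,i}$ and $hP\beta_{r,i}=0$. If $i<j$, then $Ph\beta_{r,i}=0$ and $hP\beta_{r,i}=-rp\,\alpha_{r,i}$. Both $Ph$ and $hP$ vanish on $x^i$ and $\alpha_{r,i}$. Hence $[P,h]=\partial_z$ on $H(K)$.

Lemma \ref{lem:twist} now provides $\tilde h,g\in\End(K)$ with $t\partial_z=[D,\tilde h+tg]$. By \eqref{eq:linear}, we have
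\[
L_\theta=tt'\partial_z-(-1)^{|t'|}s(tt')\,\partial_\zeta .
\]
Since $[D,\partial_\zeta]=0$, the operator
\begin{equation}\label{eq:G}
G=(-1)^{|t'|}\big(t'\tilde h+t't\,g-\eta'\partial_\zeta\big)
\end{equation}
satisfies $[D,G]=L_\theta$.
\end{proof}

We now choose the data for a given $n\geq1$. Let $B=B_1^{\otimes(2r+1)}$, and let $t_i$ be the cocycle of Lemma \ref{lem:constant} in the $i$th factor. Put
\begin{equation}\label{eq:data}
t=t_1\cdots t_{2r},\qquad
t'=\begin{cases}1&(n\text{ odd}),\\ t_{2r+1}&(n\text{ even}),\end{cases}
\qquad j=\frac{n+1+|t'|}{2},
\end{equation}
where $r$ is so large that $m=455r>j$. We have $t^2=0$ because the $t_i$ have odd degree, and $[tt']\neq0$ by the K\"unneth formula. The derivation $\theta$ has degree $-n$.

The algebra $A$ is elliptic of odd dimension $455(2r+1)+2(p-1)$, so it is the minimal model of a simply-connected closed manifold. By Proposition \ref{prop:proj}, the Lie derivative of this manifold is not injective in degree $n$. This proves Theorem \ref{thm:L}(3) apart from the assertion on positive weights, which is proved in Appendix \ref{app}.

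\begin{rem}
Let $Y$ be a closed manifold with model $B_1$. Up to rescaling $t$, the algebra $A$ is the model of the projectivization of a complex vector bundle of rank $p$ over $Y^{2r+1}$, pulled back from $S^{2m}$. Taking products of the manifolds in Theorem \ref{thm:L}(3), we can make the kernel of $L$ arbitrarily large in any finite set of degrees.
\end{rem}

The spaces $X_k$ above are not Gorenstein, and the models of our manifolds are not pure. We have not settled the following cases.

\begin{prob}
Is $e$ injective for every simply-connected Gorenstein space? Is $L$ faithful in all degrees for every simply-connected compact homogeneous space?
\end{prob}

\appendix

\section{A homogenization with positive weights}\label{app}

We complete the proof of Theorem \ref{thm:L}(3) by applying the classical Rees construction. Let $A$, $B$, $\theta$ and $G$ be as in Proposition \ref{prop:proj}, with the data \eqref{eq:data}.

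We first define a filtration. Put $w(v)=|v|-1$ for each generator $v$ of $B$, and put $w(x)=w_0$ and $w(z)=pw_0$ for a positive integer $w_0$ chosen below. Set $w(\bar v)=w(v)$ for all generators $v$ of $A$. Let $F_k\subset\LL(A)$ be the span of the monomials of total weight at most $k$. We choose $w_0$ so that $t$, $t'$, $tt'$, $\eta$ and $\eta'$ lie in $F_{w_0-1}$.

\begin{lem}\label{lem:filt}
The derivations $d$ and $\theta$ preserve the filtration of $A$. Moreover, $G$ can be chosen so that $GF_k\subset F_{k-1}$ for all $k$.
\end{lem}

\begin{proof}
The differential of $B$ does not raise weights, since it is decomposable. The elements $dz$ and $\theta z$ lie in $F_{pw_0}$. This proves the first assertion.

As $\eta x^j\in F_{pw_0-1}$, the filtration is unchanged if we replace $\bar z$ with $\zeta$ and give $\zeta$ the weight $pw_0$. On $K$, the differential $d_K$ then preserves weights. The maps $P$, $\partial_z$ and $h$ are homogeneous of weights $-mw_0$, $-pw_0$ and $-jw_0$. By Lemma \ref{lem:twist}, we may take $\tilde h$ and $g$ of weights $-jw_0$ and $-pw_0$. Each of the three terms in \eqref{eq:G} now lowers the filtration.
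\end{proof}

Let $u$ be a cocycle of degree $2$. Let $\widehat A$ be the subalgebra of $A\otimes\Q[u^{\pm1}]$ generated by $u$ and the elements $\hat v=u^{w(v)}v$, where $v$ runs over the generators of $A$. Define $\widehat B\subset\widehat A$ in the same way. By Lemma \ref{lem:filt}, $\widehat A$ is stable under $d$ and under $\hat\theta=\theta\otimes1$. It is a minimal Sullivan algebra on the generators $u$ and $\hat v$. The exponent of $u$ is a weight grading on $\widehat A$ with positive weights.

\begin{lem}\label{lem:rees}
The cocycle $\hat\theta\in\Der^{-n}(\widehat A)$ is not a boundary, and $L_{\hat\theta}=[D,\widehat G]$ for an $\LL(\widehat B)$-linear operator $\widehat G$ on $\LL(\widehat A)$.
\end{lem}

\begin{proof}
A primitive of $\hat\theta$ would extend to $\widehat A[u^{-1}]=A\otimes\Q[u^{\pm1}]$. Restricting it to $A$ and taking the coefficient of $u^0$ would give a primitive of $\theta$. Hence there is none.

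Put $\sigma=u^{-1}\bar u$. Inverting $u$ embeds $\LL(\widehat A)$ into $\LL(A)\otimes\Q[u^{\pm1}]\otimes\wedge(\sigma)$. On this algebra, the differential is $D\otimes1$ and $L_{\hat\theta}=L_\theta\otimes1$. Consider the subalgebra
\[
\mathcal P=\bigoplus_{k\geq0}u^kF_k\otimes\wedge(\sigma).
\]
It is generated by $u$, $\sigma$ and the elements $\hat v$ and $u^{w(v)}\bar v$. Since $s\hat v=u^{w(v)}\bar v+w(v)\sigma\hat v$, we have $\mathcal P=\LL(\widehat A)+\sigma\LL(\widehat A)$. As $u\sigma=\bar u$, it follows that
\[
u\mathcal P\subset\LL(\widehat A)\subset\mathcal P .
\]
By Lemma \ref{lem:filt}, the operator $G\otimes1$ maps $\mathcal P$ into $u\mathcal P$. It therefore restricts to the required operator $\widehat G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}(3)]
The even generators of $\widehat B$ are cocycles. For each such generator $a$, adjoin a generator $y_a$ with $dy_a=a^\kappa$. We take $\kappa$ so large that every $y_a$ has greater degree than all the generators of $\widehat A$. Let $B^+$ and $A^+=B^+\otimes_{\widehat B}\widehat A$ be the resulting minimal algebras. They admit positive weights.

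The algebra $B^+$ is quasi-isomorphic to the quotient of $\widehat B$ by the elements $a^\kappa$, which is finite dimensional. The fiber of $B^+\to A^+$ is $\wedge(\hat x,\hat z)$ with $d\hat z=\hat x^p$. Hence $A^+$ is elliptic.

Since $\hat\theta$ vanishes on $\widehat B$, it extends to a $B^+$-linear cocycle $\theta^+\in\Der^{-n}(A^+)$. A primitive of $\theta^+$ has negative degree, so by the choice of $\kappa$ it would map $\widehat A$ into itself. By Lemma \ref{lem:rees}, we conclude that $[\theta^+]\neq0$. On the other hand,
\[
\LL(A^+)=\LL(B^+)\otimes_{\LL(\widehat B)}\LL(\widehat A),\qquad L_{\theta^+}=[D,1\otimes\widehat G].
\]
Thus $L_{\theta^+}=0$ on cohomology.

If the dimension of $A^+$ is divisible by $4$, we tensor it with the model of $S^3$, which preserves all the properties above. By the realization theorem, the resulting algebra is the minimal model of a simply-connected closed manifold $M$. This manifold is rationally elliptic and admits positive weights, and $\Phi^{-1}[\theta^+]$ is a nonzero element of the kernel of $L$ on $\pi_n(\aut M)\otimes\Q$.
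\end{proof}

\end{document}
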